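\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\bad}{bad}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\imb}{imb}
\DeclareMathOperator{\KL}{KL}

\title{Graph homomorphisms from random subgraphs of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count homomorphisms from the percolated hypercube $Q_{d,p}$ to a fixed connected weighted graph $H$, a problem raised by Kronenberg and Spinka. For $p\ge C\log d/d$ we show that a random homomorphism follows a single dominant pattern, and we find the expectation, the typical value and the leading fluctuation of the weight of each pattern. For every constant $p$ we determine the number of homomorphisms up to a factor $1+o(1)$. In place of graph containers, the proof uses an average over Hamming codes. For proper $q$-colorings we also locate the phase transition exactly: it occurs at $p=(q-1)/d$.
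\end{abstract}

\maketitle

\section{Introduction and main results}

Independent sets and proper colorings of a graph $G$ are both homomorphisms from $G$ to a fixed graph $H$. If $H$ has vertex set $[q]$ and activities $\lambda_1,\dots,\lambda_q>0$, the associated \textbf{partition function} is
\[ Z(G):=\sum_{f\in\operatorname{Hom}(G,H)}\ \prod_{x\in V(G)}\lambda_{f(x)} . \]
For the hypercube $Q_d$, the asymptotics of $Z$ were found by Korshunov and Sapozhenko~\cite{KoSa} for independent sets, by Galvin~\cite{Ga3} for $3$-colorings, and by Kahn and Park~\cite{KaPa} for $4$-colorings. Engbers and Galvin~\cite{EG} described typical homomorphisms for general $H$, and Jenssen and Keevash~\cite{JK} solved the general counting problem.

Let $Q_{d,p}$ be obtained from $Q_d$ by bond percolation with parameter $p$. Kronenberg and Spinka~\cite{KS} computed the moments of the number of independent sets of $Q_{d,p}$ for $p\ge Cd^{-1/3}\log d$, and its typical value for $p>\frac23$. Geisler, Kang, Sarantis and Wdowinski~\cite{GKSW} extended the expansion of the expectation to other graphs. Basu Roy Chowdhury, Ganguly and Winstein~\cite{BGW1,BGW2} found the typical value and the limit law for constant $p>0.465$. All of this work concerns independent sets, and \cite{KS} closes with the problem of counting general homomorphisms from $Q_{d,p}$.

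We solve this problem for $p\ge C\log d/d$. Even refined container lemmas~\cite{JMP,GKSW} stop at parameters of order $d^{-1/2+o(1)}$, so a different method is needed. The scale $\log d/d$ is the one at which Hadas and Peled~\cite{HP} recently proved long-range order for the hard-core model on the full hypercube.

\medbreak

Throughout, $H$ is connected, has at least one edge, and may have loops. We exclude the trivial cases in which $H$ is complete bipartite or is complete with all loops. Write $\cE,\cO$ for the two sides of $Q_d$, and put $n:=2^{d-1}$ and $\lambda(A):=\sum_{a\in A}\lambda_a$.

A \textbf{pattern} is a pair $P=(A,B)$ of non-empty subsets of $[q]$ such that every $a\in A$ is adjacent to every $b\in B$. It is \textbf{dominant} if $\lambda(A)\lambda(B)$ takes its largest possible value $\eta$. Put $A_x:=A$ for $x\in\cE$ and $A_x:=B$ for $x\in\cO$. The \textbf{defects} of $f$ form the set $\Def_P(f):=\{x:f(x)\notin A_x\}$. Let $Z:=Z(Q_{d,p})$, and let $Z_P$ be the contribution to $Z$ from those $f$ with $|\Def_P(f)|\le n/d$.

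For a dominant pattern $P=(A,B)$, and for $a\notin A$ and $b\notin B$, define
\[ r_a:=\frac{\lambda(B\cap N_H(a))}{\lambda(B)}\qquad\text{and}\qquad r'_b:=\frac{\lambda(A\cap N_H(b))}{\lambda(A)} . \]
Let $r_P$ be the largest of these numbers. By maximality, each of $A,B$ is the set of common neighbors of the other, so $r_P<1$. Also $r_P>0$. Otherwise $N_H(A)=B$ and $N_H(B)=A$, and connectedness makes $H$ one of the excluded graphs. Finally, let
\[ \nu_P:=n\sum_{a\notin A}\frac{\lambda_a}{\lambda(A)}(1-p+pr_a)^d+n\sum_{b\notin B}\frac{\lambda_b}{\lambda(B)}(1-p+pr'_b)^d . \]
The positive constants $C_0,C,c$ below depend only on $H$ and the activities.

\begin{thm}\label{thm:main}
Let $p\ge C_0\log d/d$. With high probability, $Z=(1+o(1))\sum_PZ_P$, the sum being over dominant patterns, and all but an $o(1)$ fraction of $Z$ comes from homomorphisms with at most $e^{-cpd}n$ defects from one of these patterns. For each dominant pattern $P$,
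\[ Z_P=(1+o(1))\,\eta^n\exp\big[(1+o(1))\nu_P\big] \]
with high probability and in expectation.
\end{thm}

For constant $p$ the error in the exponent can be removed. For a set $T$ of bounded size, let $\eta^n\Xi_P(T)$ be the weight of the homomorphisms with $\Def_P(f)\subset T$, and put
\[ \phi_P(S):=\sum_{T\subset S}(-1)^{|S\setminus T|}\log\Xi_P(T) . \]
This is an explicit function of the edges meeting $S$; see~\eqref{eq:omega}. It vanishes unless $S$ is $2$-linked, that is, connected under steps of length at most $2$.

\begin{thm}\label{thm:sharp}
Fix $p\in(0,1]$ and an integer $k\ge C/p$. With high probability,
\[ Z=(1+o(1))\,\eta^n\sum_P\exp\Big[\sum_{1\le|S|<k}\phi_P(S)\Big] . \]
\end{thm}

Next we describe the fluctuations. Fix a dominant pattern $P$, write $r:=r_P$, and set
\[ \alpha_P:=\sum_{a\notin A:\,r_a=r}\frac{\lambda_a}{\lambda(A)},\qquad \alpha'_P:=\sum_{b\notin B:\,r'_b=r}\frac{\lambda_b}{\lambda(B)},\qquad \sigma^2:=n(1-p+pr^2)^d . \]
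With $\deg x$ denoting the degree in $Q_{d,p}$, let $Y_\cE:=\sigma^{-1}\sum_{x\in\cE}(r^{\deg x}-\E r^{\deg x})$, and define $Y_\cO$ in the same way.

\begin{thm}\label{thm:fluct}
Let $p\ge C_0\log d/d$. There is a deterministic $\mu_P=(1+o(1))\nu_P$ such that
\[ \frac{\log(Z_P/\eta^n)-\mu_P}{\sigma}-\alpha_PY_\cE-\alpha'_PY_\cO\to0\qquad\text{in probability}. \]
Suppose also that $p$ is bounded away from $1$, and that $p\le\frac12$ or $r\ge\frac13$. Then $(Y_\cE,Y_\cO)$ converges in distribution to a pair $(N_1,N_2)$ of independent standard normal variables.
\end{thm}

\subsection{Proper colorings}

Let $c_q(G)$ be the number of proper $q$-colorings of $G$. Here the dominant patterns are the ordered partitions of the colors into two sets whose sizes differ by at most one, and
\[ r=1-\frac1{\lceil q/2\rceil},\qquad \nu_P=n\frac{|B|}{|A|}\Big(1-\frac p{|B|}\Big)^d+n\frac{|A|}{|B|}\Big(1-\frac p{|A|}\Big)^d . \]

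\begin{cor}\label{cor:col}
Fix $q\ge3$ and let $C_0\log d/d\le p\le1-\Omega(1)$. There is a deterministic $\mu$ such that, in distribution,
\[ \frac{\log c_q(Q_{d,p})-\mu}{\sigma}\to
\begin{cases}
N_1+N_2&\text{if $q$ is even},\\
\frac{q+1}{q-1}\cdot\frac{N_1+N_2}2&\text{if $q$ is odd and }\sigma\to0,\\
\frac{q+1}{q-1}\max\{N_1,N_2\}&\text{if $q$ is odd and }\sigma\to\infty.
\end{cases} \]
\end{cor}

For constant $p<1$, the number of colorings is therefore concentrated exactly when $q\in\{3,4\}$ and $p>\frac23$, or $q\in\{5,6\}$ and $p>\frac9{10}$. In the last case of the corollary, the random graph decides which side receives the larger set of colors.

Our final result identifies the point at which the two sides begin to prefer different colors. Let $\pi_x$ be the empirical distribution of the colors that $f$ assigns to the $d$ neighbors of $x$ in $Q_d$. The \textbf{imbalance} of $f$ is
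\[ \imb(f):=\frac1{2n}\sum_x\sum_{a\in[q]}\big(\pi_x(a)-\tfrac1q\big)^2 . \]

\begin{thm}\label{thm:threshold}
Fix $q\ge3$ and $t>0$, and put $F(t):=\log q+\frac t2\log(1-\frac1q)$. Let $p=t/d$, and let $f$ be a uniformly random proper $q$-coloring of $Q_{d,p}$.
\begin{enumerate}
\item If $t<q-1$, then $\frac1{2n}\log c_q(Q_{d,p})\to F(t)$ and $\imb(f)\to0$ in probability.
\item If $t>q-1$, then there is $\delta>0$ such that, with high probability, $\frac1{2n}\log c_q(Q_{d,p})\ge F(t)+\delta$ and $\imb(f)\ge\delta$.
\end{enumerate}
The same holds with $Q_d$ replaced by any $d$-regular bipartite graph on $2n$ vertices, as $d\to\infty$.
\end{thm}

For $q=2$ the value $(q-1)/d$ is the threshold for a giant component, found by Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}. In general it is the point at which Kempe chains become supercritical.

\subsection{Proof outline}

As observed in~\cite{KS}, averaging over the percolation turns homomorphisms into a positive-temperature spin system on $Q_d$. As in~\cite{JP,JK,KS}, we describe its configurations by polymers of defects. The main difficulty is to bound the total weight of large polymers.

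We give each odd vertex one of finitely many \emph{labels}, which summarizes the spins around it. Once the odd spins are summed out, the logarithm of the weight is at most a sum over edges $uv$ of terms involving only the spin of $u$ and the label of $v$. We can therefore let each even vertex consult just two random neighbors, and apply Jensen's inequality. Using Hamming codes, we arrange that only $O(n/d)$ odd vertices are ever consulted. Given their labels, the even spins decouple, and every even vertex which sees two different labels loses a constant factor. By isoperimetry, this loss pays for the sum over the labels. Recording information on a sparse dominating set is an idea of Sapozhenko~\cite{Sa}, and our use of it is close in spirit to~\cite{HP}. Classifying vertices by the pattern around them comes from~\cite{EG,PS}.

In $Q_{d,p}$ itself, vertices of small degree have polymer weights of order one, so we avoid the cluster expansion. Instead we use a discrete Taylor formula and the Efron--Stein inequality. Theorem~\ref{thm:threshold} is proved separately, by combining a mean-field inequality with the percolation of Kempe chains.

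\subsection{Notation}

Let $V:=V(Q_d)$ and $G:=Q_{d,p}$. Distances and neighborhoods refer to $Q_d$ unless stated otherwise, and $N^j(U)$ is the set of vertices within distance $j$ of $U$. A set is \textbf{$j$-linked} if it is connected under steps of length at most $j$. We always take $d$ large.

In Sections~\ref{sec:polymer}--\ref{sec:asymptotics} we normalize $\lambda([q])=1$, write $\lambda_*:=\min_a\lambda_a$, and assume that $p\ge C_0\log d/d$. The constants $C,c$ may change from line to line. The constant $C_0$ is chosen last, so that factors $e^{-cpd}$ absorb the fixed powers of $d$ which appear.

\subsection{Preliminaries}

A \textbf{triple} is $(u,v,v')$ with $u\in\cE$ and $v,v'\in N(u)$, where $v=v'$ is allowed.

\begin{lemma}\label{lem:iso}
The following hold.
\begin{enumerate}
\item For non-empty $X\subset\cO$, at least $d|X|\log_2(n/|X|)$ triples have $v\in X$ and $v'\notin X$.
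\item If $S\subset V$ and $|S|\le d^5$, then $|N(S)\setminus S|\ge d|S|/10$.
\item For $j\ge2$, at most $(ed^j)^m$ sets of size $m$ are $j$-linked and contain a given vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting coordinate $i$ identifies $\cO$ with $Q_{d-1}$, and the pairs $\{v,v+e_i+e_j\}$, $j\ne i$, with its edges. The edge-isoperimetric inequality~\cite{Bo} thus gives $|X|\log_2(n/|X|)$ suitable triples with $u=v+e_i$. Summing over $i$ proves (1).

By Harper's vertex-isoperimetric theorem~\cite{Bo}, it suffices to prove (2) for sets contained in the layers $0,\dots,6$. The upper shadow of such a set has size at least $\frac{d-6}7|S|$. Part (3) is the usual bound on connected sets in a graph of maximum degree at most $d^j$.
\end{proof}

\subsection{Organization}

Section~\ref{sec:polymer} reduces $Z$ to polymer models, assuming two lemmas which are proved in Section~\ref{sec:weights}. Section~\ref{sec:asymptotics} proves Theorems~\ref{thm:main}--\ref{thm:fluct} and Corollary~\ref{cor:col}. Section~\ref{sec:threshold} proves Theorem~\ref{thm:threshold}, and Section~\ref{sec:open} lists open questions.

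\section{The polymer model}\label{sec:polymer}

Let $J(a,b):=1$ if $a$ and $b$ are adjacent in $H$, and $J(a,b):=1-p$ otherwise. The expected contribution of a configuration $f\in[q]^V$ to $Z$ is
\[ W(f):=\prod_{x\in V}\lambda_{f(x)}\prod_{xy\in E(Q_d)}J(f(x),f(y)) . \]
Fix a dominant pattern $P$. Let $\eta^n\omega(S)$ be the weight of the homomorphisms from $G$ with $\Def_P(f)=S$, and let $\bar\omega(S):=\E\omega(S)$. An edge between two non-defects imposes no constraint, so
\begin{equation}\label{eq:omega}
\omega(S)=\sum_f\prod_{x\in S}\frac{\lambda_{f(x)}}{\lambda(A_x)}\prod_{z\notin S}\frac{\lambda\big(A_z\cap\bigcap_{x\in S\cap N_G(z)}N_H(f(x))\big)}{\lambda(A_z)} ,
\end{equation}
where $f$ runs over homomorphisms from $G[S]$ with $f(x)\notin A_x$ for all $x\in S$. Thus $\omega(S)$ depends only on the edges meeting $S$, and does not increase when edges are added. Both $\omega$ and $\bar\omega$ factorize over the $2$-linked components of $S$.

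Let $\kappa\in(0,\frac1{32}]$ be the constant fixed in Section~\ref{sec:labels}, and put
\[ \eps:=e^{-\kappa pd},\qquad M:=\eps^{1/3}n . \]
A \textbf{polymer} is a non-empty $2$-linked set of size at most $M$. Let $\Xi_P$ be the sum of $\omega(S)$ over all sets $S$ whose $2$-linked components are polymers. Note that $\Xi_P\ge1$.

\begin{lemma}\label{lem:global}
The total $W$-weight of the configurations with $|\Def_P(f)|>M$ for every dominant $P$ is at most $\eta^n\exp(-c\sqrt\eps\,n)$.
\end{lemma}

\begin{lemma}\label{lem:local}
For every dominant $P$, every $x\in V$ and every $1\le k\le d$,
\[ \sum_{\text{polymers }S\ni x,\ |S|\ge k}\bar\omega(S)\,e^{|S|/d^4}\le e^{-ckpd} . \]
\end{lemma}

\begin{prop}\label{prop:reduction}
Both $\E|Z-\sum_PZ_P|$ and $\E|Z_P-\eta^n\Xi_P|$ are at most $\eta^n\exp(-2^{d/2})$.
\end{prop}

\begin{proof}
We discard three classes of configurations. The first is the class in Lemma~\ref{lem:global}.

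The second consists of those $f$ such that, for some $P$, all components of $\Def_P(f)$ are polymers but $|\Def_P(f)|>n/d$. By Lemma~\ref{lem:local}, for each $P$ its weight is at most
\[ \eta^ne^{-n/d^5}\prod_{\text{polymers }S}\big(1+\bar\omega(S)e^{|S|/d^4}\big)\le\eta^n\exp\big(-n/d^5+2ne^{-cpd}\big) . \]

The third consists of those $f$ with at most $n/d$ defects from each of two distinct dominant patterns $(A,B)$ and $(A',B')$. For $s\in(0,1)$, its weight is at most
\[ s^{-2n/d}\big(\lambda(A\cap A')+s\big)^n\big(\lambda(B\cap B')+s\big)^n . \]
Since $\lambda(A\cap A')\lambda(B\cap B')<\eta$, this is at most $\eta^ne^{-cn}$ for a small constant $s$.

Every remaining homomorphism is counted in $Z_P$ and $\Xi_P$ for one pattern $P$, and in neither for the other patterns. The proposition follows because $\sqrt\eps\ge e^{-d/64}$.
\end{proof}

\section{Bounding the weight of defects}\label{sec:weights}

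\subsection{Labels}\label{sec:labels}

Let $\delta\le\lambda_*/2$ be a small constant. Consider $s\in[q]^d$, thought of as the spins around an odd vertex. Let $T\ne\emptyset$ be the set of spins appearing at least $\delta d$ times in $s$, and let $B_T$ be the set of common neighbors of $T$ in $H$. Let $j\le q\delta d$ be the number of entries of $s$ outside $T$.

The \textbf{label} of $s$ is the pattern $(T,B_T)$ if this is a dominant pattern and $pj<1$. Otherwise the label is the set $T$, and is called \textbf{irregular}. The set $\cL$ of labels has bounded size.

Put $F_b(s):=\lambda_b\prod_iJ(s_i,b)$. Then
\begin{equation}\label{eq:outside}
\sum_{b\notin B_T}F_b(s)\le e^{-\delta pd} .
\end{equation}
If $(T,B_T)$ is dominant and $j>0$, some spin outside $T$ appears at least $j/q$ times, and this spin has a non-neighbor in $B_T$. Hence, for dominant $(T,B_T)$ and with $c_1:=\lambda_*/(2q)$,
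\begin{equation}\label{eq:inside}
\sum_{b\in B_T}F_b(s)\le\lambda(B_T)-\lambda_*(1-e^{-pj/q})\le\lambda(B_T)e^{-c_1\min\{1,pj\}} .
\end{equation}
Let $\beta_T:=\lambda(B_T)e^{-c_1}$ if $(T,B_T)$ is dominant, and $\beta_T:=\lambda(B_T)$ otherwise. There is $c_0>0$, independent of $\delta$, with $\lambda(T)\beta_T\le(1-2c_0)\eta$ for all $T$. To each label we attach a positive function on $[q]$:
\[ g_{(A,B)}(a):=\lambda(B)\,\eps^{\1\{a\notin A\}},\qquad g_T(a):=(\beta_T+\delta)\,\delta^{-q\delta}\,\delta^{\1\{a\notin T\}} . \]
We fix $\delta$ so small that $\sum_a\lambda_ag_T(a)\le(1-c_0)\eta$ for every $T$.

Call $(\ell,\ell',a)\in\cL^2\times[q]$ \textbf{good} if $\ell=\ell'$ is a pattern $(A,B)$ and $a\in A$, and \textbf{bad} otherwise. For a small constant $\gamma\in(0,1]$, define
\[ K_{\ell,\ell'}(a):=\lambda_a\sqrt{g_\ell(a)g_{\ell'}(a)}\;e^{\gamma\1\{(\ell,\ell',a)\text{ is bad}\}} . \]
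Finally, set $\kappa:=\min\{c_1,\delta^2,\gamma/32\}$.

\begin{lemma}\label{lem:labels}
If $\gamma$ is small enough, then the following hold.
\begin{enumerate}
\item If $s$ has an irregular label $\ell$, then $\sum_bF_b(s)\le\prod_ig_\ell(s_i)^{1/d}$. If $s$ has label $\ell=(A,B)$, then
\[ \sum_{b\in B}F_b(s)+\eps^{-1}\sum_{b\notin B}F_b(s)\le(1+C\eps)\prod_ig_\ell(s_i)^{1/d} . \]
\item If $\ell=\ell'=(A,B)$, then $\sum_{a\in A}K_{\ell,\ell'}(a)=\eta$ and $\sum_{a\notin A}K_{\ell,\ell'}(a)\le C\eps$. For every other pair of labels, $\sum_aK_{\ell,\ell'}(a)\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an irregular label $T$, \eqref{eq:outside} and~\eqref{eq:inside} give $\sum_bF_b(s)\le\beta_T+\delta$, while the product equals $(\beta_T+\delta)\delta^{j/d-q\delta}\ge\beta_T+\delta$. For a label $(A,B)$, the product equals $\lambda(B)e^{-\kappa pj}\ge\lambda_*/e$, and the left-hand side exceeds this by at most $\eps$. This proves (1).

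The first claim of (2) is immediate. If $\ell$ or $\ell'$ is irregular, the Cauchy--Schwarz inequality gives $\sum_a\lambda_a\sqrt{g_\ell(a)g_{\ell'}(a)}\le\sqrt{1-c_0}\,(\eta+\eps)$. If the labels are distinct patterns $(A,B)$ and $(A',B')$, then $A\ne A'$, and the same sum is at most
\[ \eta\,\frac{\lambda(A\cap A')}{\sqrt{\lambda(A)\lambda(A')}}+\sqrt\eps . \]
Since $\eps\to0$, both bounds are at most $e^{-\gamma}\eta$ for a suitable $\gamma$ which does not depend on $\kappa$.
\end{proof}

\subsection{Averaging over Hamming codes}

\begin{lemma}\label{lem:code}
There are a random set $D\subset\cO$ with $|D|\le2n/d$, a random map $\psi\colon\cE\to D$, and a random tree with vertex set $D$, such that:
\begin{enumerate}
\item each $\psi(u)$ is uniform in $N(u)$, and each $v\in\cO$ lies in $D$ with probability at most $2/d$;
\item if $\cO$ is labeled so that $v$ and $v'$ have different labels in $d^2m$ triples, then the expected number of tree edges joining different labels is at most $8m/d$.
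\end{enumerate}
\end{lemma}

\begin{proof}
Choose $2^h\in(d/2,d]$ and index $2^h$ of the coordinates by $\mathbb F_2^h$. Let $\Phi\colon\mathbb F_2^d\to\mathbb F_2^h$ be the linear map with $\Phi(e_i)=i$ for these coordinates and $\Phi(e_i)=0$ for the others. Put $D_0:=\cO\cap\ker\Phi$ and $\psi_0(u):=u+e_{\Phi(u)}$. Then $|D_0|=n/2^h$ and $\psi_0(u)\in D_0$.

Suppose that $z\in\ker\Phi$ has even weight greater than $4$, and pick $i,j,l$ in its support. With $y:=e_i+e_j+e_l$, the vector $y+e_{\Phi(y)}$ lies in $\ker\Phi$ and has weight $2$ or $4$, and adding it to $z$ lowers the weight. Hence $D_0$ carries a spanning tree whose edges join vertices at distance $2$ or $4$.

Transport $D_0$, $\psi_0$ and the tree by a uniformly random parity-preserving automorphism of $Q_d$. Part (1) holds by symmetry, and each tree edge becomes a uniform pair at its distance. A uniform pair at distance $2$ has different labels with probability $\frac d{d-1}\cdot\frac mn\le\frac{2m}n$. By passing through a random midpoint, the probability at distance $4$ is at most $4m/n$. This gives (2).
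\end{proof}

Let $(D,\psi)$ and $(D',\psi')$, with their trees, be independent samples from the lemma. We write $\bE$ for expectation over them.

Fix a dominant pattern $P=(A,B)$ and a set $U\subset V$. In the rest of this subsection we consider only configurations $f$ with $\Def_P(f)\subset U$, and $\xi$ denotes the restriction of such an $f$ to $\cE$. For odd $v\in N^1(U)$, let $\ell_v$ be the label of $\xi|_{N(v)}$. For all other odd $v$, let $\ell_v:=P$. Define
\[ \bad(\xi):=d^{-2}\,\#\big\{\text{triples }(u,v,v'):(\ell_v,\ell_{v'},\xi(u))\text{ is bad}\big\} . \]
Let $\ex(f)$ be the number of odd $v$ such that $\ell_v$ is a pattern $(A',B')$ and $f(v)\notin B'$.

Given $\xi$, the sum over the odd spins factorizes. An odd vertex outside $N^1(U)$ contributes exactly $\lambda(B)$, and Lemma~\ref{lem:labels}(1) applies to the others. Therefore
\begin{equation}\label{eq:key}
\begin{aligned}
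\sum_{f:\,f|_\cE=\xi}W(f)\,\eps^{-\ex(f)}&\le e^{C\eps|N^1(U)|}\prod_{u\in\cE}\lambda_{\xi(u)}\prod_{v\in N(u)}g_{\ell_v}(\xi(u))^{1/d}\\
&=e^{C\eps|N^1(U)|}\,e^{-\gamma\bad(\xi)}\exp\big(\bE\log\Pi(\xi)\big),
\end{aligned}
\end{equation}
where
\[ \Pi(\xi):=\prod_{u\in\cE}K_{\ell_{\psi(u)},\,\ell_{\psi'(u)}}(\xi(u)) . \]

The point is that $\Pi$ involves only the labels on $D\cup D'$. To sum over $\xi$, we first fix these labels, which equal $P$ outside $N^1(U)$. We then drop the requirement that $\xi$ produces them, after which the sum factorizes over $u$. By Lemma~\ref{lem:labels}(2), a vertex $u\notin N^2(U)$ contributes $\eta$ and any other contributes at most $\eta+C\eps$. Thus, for each fixed labeling of $D\cup D'$,
\begin{equation}\label{eq:product}
\sum_\xi\Pi(\xi)\le\eta^ne^{C\eps|N^2(U)|} .
\end{equation}

\subsection{Configurations far from every pattern}

\begin{proof}[Proof of Lemma~\ref{lem:global}]
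Take $U=V$. Let $t$ be the total number of edges in the two trees which join different labels. By Lemma~\ref{lem:code}(2), $\bE t\le16\bad(\xi)/d$. Since $\kappa\le\gamma/32$, this gives $e^{-\gamma\bad(\xi)/2}\le\eps^{\bE t}$.

The sum of $\eps^t$ over all labelings of the two trees is at most $|\cL|^2(1+|\cL|\eps)^{2n}$. So~\eqref{eq:key}, Jensen's inequality and~\eqref{eq:product} give
\[ \sum_fW(f)\,\eps^{-\ex(f)}e^{\gamma\bad(\xi)/2}\le e^{C\eps n}\,\bE\sum_\xi\eps^t\,\Pi(\xi)\le\eta^ne^{C\eps n} . \]
Hence the configurations with $\bad+\ex>\sqrt\eps\,n$ have total weight at most $\eta^n\exp(-c\sqrt\eps\,n)$.

Now suppose that $\bad+\ex\le\sqrt\eps\,n$. Let $X\subset\cO$ be a largest label class, so that $|X|\ge n/|\cL|$. Its label is a dominant pattern $P'$, since otherwise $\bad\ge|X|$. By Lemma~\ref{lem:iso}(1), $n-|X|\le Cd\bad$.

There are at most $\ex+n-|X|$ odd defects from $P'$. Every triple centered at an even defect is bad or has $v\notin X$, so there are at most $\bad+n-|X|$ even defects. Thus $|\Def_{P'}(f)|\le Cd\sqrt\eps\,n\le M$.
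\end{proof}

\subsection{Large polymers}

Put $\zeta:=\eps^{\gamma/32}$.

\begin{lemma}\label{lem:net}
Let $U\subset V$ satisfy $|N^1(U)|\le\eps^{1/4}n$, and let $S_0\subset U$ consist of $m$ vertices at pairwise distances at least $5$. Then
\[ \sum_{S:\,S_0\subset S\subset U}\bar\omega(S)\le\zeta^m\,e^{C\zeta|N^2(U)|} . \]
\end{lemma}

\begin{proof}
For even $x\in S_0$, let $\chi_x(\xi):=\1\{\xi(x)\notin A\}$. For odd $x\in S_0$, let $\chi_x(\xi):=\eps$ if $\xi|_{N(x)}$ has label $P$, and $\chi_x(\xi):=1$ otherwise. Then
\[ \1\{S_0\subset\Def_P(f)\}\le\eps^{-\ex(f)}\prod_{x\in S_0}\chi_x(\xi) . \]
Let $X:=\{v:\ell_v\ne P\}\subset N^1(U)$ and $Y:=X\cap(D\cup D')$. By Lemmas~\ref{lem:iso}(1) and~\ref{lem:code}(1),
\[ \bad(\xi)\ge\frac{|X|}{4d}\log\frac1\eps\ge\frac{\bE|Y|}{16}\log\frac1\eps . \]
So $e^{-\gamma\bad(\xi)}\le\zeta^{2\bE|Y|}$. By~\eqref{eq:key} and Jensen's inequality, the sum in the lemma is at most
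\begin{equation}\label{eq:net}
\eta^{-n}e^{C\eps|N^1(U)|}\;\bE\sum_\xi\zeta^{2|Y|}\,\Pi(\xi)\prod_{x\in S_0}\chi_x(\xi) .
\end{equation}

Fix the labeling of $D\cup D'$, and hence $Y$. As in~\eqref{eq:product}, we sum over all $\xi$ with values in $A$ outside $U$. After normalization, $\Pi$ is a product measure. Under it the variables $\chi_x\in[0,1]$ are independent, since they depend on disjoint sets of spins.

Suppose that $N^2(x)\cap Y=\emptyset$. Then every even $u\in N^1(x)$ sees the label $P$ twice. Its spin lies outside $A$ with probability at most $C\eps$, and is otherwise distributed proportionally to $\lambda$ on $A$. If $x$ is odd, all its neighbors have spins in $A$, and each spin of $A$ appears at least $\delta d$ times, then $\xi|_{N(x)}$ has label $P$. By Hoeffding's inequality, for either parity of $x$, the mean of $\chi_x$ is therefore at most $Cd\eps+qe^{-2\delta^2d}\le\zeta$.

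The balls $N^2(x)$, $x\in S_0$, are disjoint, so this applies to at least $m-|Y|$ vertices of $S_0$. By~\eqref{eq:product}, the expression~\eqref{eq:net} is at most
\[ e^{C\eps|N^2(U)|}\sum_{Y\subset N^1(U)}\big(|\cL|\zeta^2\big)^{|Y|}\zeta^{m-|Y|}\le\zeta^me^{C\zeta|N^2(U)|} . \qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
First let $|S|\le d^5$. For fixed $f$, the factors of distinct vertices $z\notin S$ in~\eqref{eq:omega} are independent, and for $z\in N(S)$ the factor has mean at most $1-p\lambda_*$. By Lemma~\ref{lem:iso}(2),
\[ \bar\omega(S)\le\big(\lambda_*^{-1}e^{-\lambda_*pd/10}\big)^{|S|} . \]
By Lemma~\ref{lem:iso}(3), the polymers with $k\le|S|\le d^5$ contribute at most $e^{-ckpd}$.

Now let $|S|>d^5$. Choose a maximal set $S_0\subset S$ which contains $x$ and has pairwise distances at least $5$. Put $m:=|S_0|$ and $U:=N^4(S_0)$. Then $S_0$ is $10$-linked and $S\subset U$, so $|S|\le d^4m$ and $d\le m\le M$. Also $|N^1(U)|\le d^5M\le\eps^{1/4}n$ and $|N^2(U)|\le d^6m$.

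We sum Lemma~\ref{lem:net} over the choices of $S_0$, using Lemma~\ref{lem:iso}(3). These polymers contribute at most
\[ \sum_{m\ge d}\big(ed^{10}\cdot e\cdot\zeta e^{C\zeta d^6}\big)^m\le\zeta^{d/2} . \]
Since $k\le d$, the lemma follows.
\end{proof}

\section{Asymptotics and fluctuations}\label{sec:asymptotics}

Fix a dominant pattern $P$ and drop it from the notation. Write $w_x:=\omega(\{x\})$. By~\eqref{eq:omega},
\[ w_x=\sum_{a\notin A}\frac{\lambda_a}{\lambda(A)}\,r_a^{\deg x}\qquad\text{for }x\in\cE, \]
with $0^0:=1$, and similarly for $x\in\cO$. In particular $\sum_x\E w_x=\nu_P$.

Put $y_x:=r^{\deg x}$ and $m_j:=\E y_x^j=(1-p+pr^j)^d$. Then
\begin{equation}\label{eq:moments}
\nu_P\ge cnm_1,\qquad m_j\ge r^{jpd},\qquad m_{j+1}\le e^{-cpd}m_j\quad(0\le j\le4).
\end{equation}
If $|S|\le k$, then all but $3k$ of the neighbors of a vertex $x\in S$ lie outside $S$ and have no other neighbor in $S$. Each of these which is joined to $x$ in $G$ contributes at most $r$ to~\eqref{eq:omega}. Hence
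\begin{equation}\label{eq:small}
\omega(S)\le C_k\prod_{x\in S}y_x\qquad\text{for }|S|\le k .
\end{equation}

\subsection{Linearization}

\begin{prop}\label{prop:linear}
Let $R:=\log\Xi-\sum_xw_x$. Then
\[ \E|R|\le d^Cnm_2,\qquad|\log\E\Xi-\nu_P|\le d^Cnm_2,\qquad\Var R\le d^Cnm_4 . \]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:local} and~\eqref{eq:moments}, there is a constant $k\ge2$ such that the polymers of size at least $k$ through any given vertex have total expected weight at most $m_4$. Call these polymers \emph{large} and the others \emph{small}.

Since $\Xi\le\prod_S(1+\omega(S))$, with the product over polymers, we have $R\le\sum_{|S|\ge2}\omega(S)$. For a lower bound, keep only the singleton polymers and add them one at a time. Adding $x$ multiplies the partition function by $1+w_x\rho$, where $1\ge\rho\ge1-\sum_{z\in N^2(x)\setminus\{x\}}w_z$. Therefore
\[ -\sum_x\sum_{z\in N^2(x)}w_xw_z\le R\le\sum_{|S|\ge2}\omega(S) . \]
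The first estimate follows from~\eqref{eq:small} and $\E y_xy_z\le m_2$. The second follows in the same way, since $\E\Xi$ is the partition function with weights $\bar\omega$.

For the variance, fix an edge $e=xy$ of $Q_d$. Let the superscripts $-$ and $+$ refer to $G-e$ and $G+e$. At most one component of a defect set meets $e$, and the weights of the others do not depend on $e$. Hence
\[ \frac{\Xi^-}{\Xi^+}=1+\sum_{S\cap e\ne\emptyset}\big(\omega^-(S)-\omega^+(S)\big)\rho(S), \]
where $\rho(S)$ is the probability, in the polymer model of $G+e$, that no polymer meets $N^2(S)$.

Let $u:=w_x^-+w_y^-$. Let $v$ be the total $\omega^-$-weight of the polymers of size at least $2$ meeting $e$, and let $s$ be that of all polymers meeting $N^3(x)$. Both $\rho(\{x\})$ and $\rho(\{y\})$ are at least $1-\min\{1,s\}$, so
\[ |R^--R^+|\le u^2+u\min\{1,s\}+\log(1+v) . \]
Split $s$ and $v$ according to small and large polymers. Use that $u\le C$, and that both $\min\{1,a\}$ and $\log(1+a)$ are at most $\sqrt a$. By~\eqref{eq:small}, the right-hand side is at most a sum of $d^C$ terms of the form $Cy_zy_{z'}$, plus $C$ times the square root of the weight of the large polymers meeting $N^3(x)$.

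These quantities are evaluated in $G-e$. But $(1-p)\E h(G-e)\le\E h(G)$ for every $h\ge0$, and $\E y_z^2y_{z'}^2\le m_4$. So $(1-p)\E(R^--R^+)^2\le d^Cm_4$. The Efron--Stein inequality, $\Var R\le p(1-p)\sum_e\E(R^--R^+)^2$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:fluct}]
Since $Z,Z_P\ge\eta^n$, Proposition~\ref{prop:reduction} and Markov's inequality show that, with high probability,
\begin{equation}\label{eq:tiny}
Z=\big(1+O(e^{-d^2})\big)\sum_PZ_P\qquad\text{and}\qquad Z_P=\big(1+O(e^{-d^2})\big)\eta^n\Xi_P .
\end{equation}
The second relation also holds in expectation. The bound on the number of defects follows from Lemma~\ref{lem:global} in the same way. Note that $e^{-d^2}=o(\sigma)$.

Set $\mu_P:=\E\log\Xi$. By Proposition~\ref{prop:linear} and~\eqref{eq:moments}, both $\mu_P$ and $\log\E\Xi$ equal $(1+o(1))\nu_P$, and $\Var R=o(\sigma^2)$. There is a constant $\tilde r<r$ such that $0\le w_x-\alpha_Py_x\le C\tilde r^{\deg x}$ for even $x$. These differences are independent, so their sum has variance at most $Cn(1-p+p\tilde r^2)^d=o(\sigma^2)$. The odd vertices are treated in the same way. Thus, in $L^2$,
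\[ \frac{\log\Xi-\mu_P}\sigma-\alpha_PY_\cE-\alpha'_PY_\cO\to0 . \]
This proves the first part of Theorem~\ref{thm:fluct}. It also proves Theorem~\ref{thm:main}, because $Y_\cE$ and $Y_\cO$ have variance at most $1$ and $\sigma=o(\sqrt{\nu_P})=o(1+\nu_P)$.

It remains to prove the normal limit. We have $m_2/m_1^2\ge e^{cp(1-p)d}\ge d^2$. Therefore $\Var Y_\cE=\Var Y_\cO=1-o(1)$, and their covariance is $O(dm_1^2/m_2)=o(1)$.

We use a theorem of Chen and Shao~\cite[Theorem~2.7]{CS}. Suppose that a sum of $L$ centered variables has variance one and a dependency graph of maximum degree $d$, and that each summand has $s$-th absolute moment at most $a$, where $2<s\le3$. Then its Kolmogorov distance from the standard normal law is $O(d^{10}La)$.

The variables $y_x$ have dependency graph $Q_d$. By the Cram\'er--Wold device, it suffices to find a constant $s\in(2,3]$ for which $nm_s/(nm_2)^{s/2}$ is exponentially small. With $\Lambda(s):=\log(1-p+pr^s)$, the exponential rate of this ratio is
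\[ \log2+\Lambda(s)-\tfrac s2\big(\log2+\Lambda(2)\big) . \]
It vanishes at $s=2$, and its derivative there is $\frac12(I-\log2)$, where
\[ I:=2\Lambda'(2)-\Lambda(2)=\int_0^2s\Lambda''(s)\,ds . \]
Since $0\le\Lambda''\le\frac14\log^2r$, we only need $I\le\log2-c$. If $r\ge\frac13$, then $I\le\frac12\log^23<\log2$. If $p\le\frac12$, then $I\le-\Lambda(2)\le\log\frac2{1+r^2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:col}]
Here $r\ge\frac12$. Permuting the colors shows that $Z_P$ depends only on $|A|$, and exchanging the sides shows that $\mu_P$ does not depend on $P$. If $q$ is even, then $\alpha_P=\alpha'_P=1$. If $q$ is odd, then $(\alpha_P,\alpha'_P)$ equals $(\frac{q+1}{q-1},0)$ for half of the dominant patterns and $(0,\frac{q+1}{q-1})$ for the other half.

Now apply~\eqref{eq:tiny} and Theorem~\ref{thm:fluct}. For odd $q$, note that $\sigma^{-1}\log\frac12(e^{\sigma a}+e^{\sigma b})$ tends, locally uniformly, to $\frac12(a+b)$ as $\sigma\to0$ and to $\max\{a,b\}$ as $\sigma\to\infty$.
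\end{proof}

\subsection{Sharp asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In this proof, implicit constants may depend on $k$, and we may assume that $k\ge2$. Let $\Theta(U)$ be the partition function of the polymers which lie in $U$ and have size less than $k$. It factorizes over the $2$-linked components of $U$, and equals $\Xi_P(U)$ when $|U|<k$. By Lemma~\ref{lem:local},
\[ \E|\log\Xi-\log\Theta(V)|\le\sum_{\text{polymers }S,\ |S|\ge k}\bar\omega(S)\le2ne^{-ckpd}=o(1) . \]

For a set function $h$ and disjoint $S,U$, write $\partial_Sh(U):=\sum_{T\subset S}(-1)^{|S\setminus T|}h(U\cup T)$. We claim that
\begin{equation}\label{eq:derivative}
|\partial_S\log\Theta(U)|\le d^{O(1)}\prod_{z\in S}y_z\qquad\text{when }|S|=k .
\end{equation}
For $T\subset S$, let $a_T\Theta(U)$ be the contribution to $\Theta(U\cup S)$ from defect sets which meet $S$ exactly in $T$. Then $a_\emptyset=1$. There are $d^{O(1)}$ choices for the polymers meeting $T$, and the remaining polymers lie in $U$. So $a_T\le d^{O(1)}\prod_{z\in T}y_z$ by~\eqref{eq:small}.

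Let $Q(t):=\sum_Ta_T\prod_{z\in T}t_z$. Then $\partial_S\log\Theta(U)$ is the integral over $[0,1]^S$ of the full mixed derivative of $\log Q$. This derivative is a sum over partitions of $S$, with bounded coefficients, of products with one factor for each block. That factor is the mixed derivative of $Q$ in the variables of the block, divided by $Q$. Since $Q\ge1$ and $y_z\le1$, this proves~\eqref{eq:derivative}.

Order $V$, and write $\log\Theta(V)$ as a telescoping sum by adding the vertices in order. Fix $x$. Split the earlier vertices into the set $I$ of those within distance $2k$ of $x$, and the set $O$ of the rest. The term of $x$ in the sum is $h(I)$, where
\[ h(T):=\log\Theta(O\cup T\cup\{x\})-\log\Theta(O\cup T),\qquad T\subset I . \]
If $|T|\le k-2$, then the $2$-linked component of $x$ in $O\cup T\cup\{x\}$ avoids $O$, so $O$ cancels from $h(T)$. Thus $\partial_Th(\emptyset)=\phi(T\cup\{x\})$ for these $T$.

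In the identity $h(I)=\sum_{T\subset I}\partial_Th(\emptyset)$, group the larger sets by their last $k-1$ elements. This gives
\[ h(I)=\sum_{|T|\le k-2}\phi(T\cup\{x\})+\sum_{|T|=k-1}\partial_Th\big(\{z\in I:z<\min T\}\big) . \]
Summed over $x$, the first terms give $\sum_{1\le|S|<k}\phi(S)$. The second terms give at most $nd^{O(1)}$ quantities of the form in~\eqref{eq:derivative}. Ignoring the edges inside $S$ makes the degrees independent, so $\E\prod_{z\in S}y_z=O(m_1^k)$. The expected total error is therefore at most $nd^{O(1)}e^{-(1-r)kpd}=o(1)$. The theorem now follows from~\eqref{eq:tiny}.
\end{proof}

\section{The threshold for colorings}\label{sec:threshold}

This section uses only that $Q_d$ is a $d$-regular bipartite graph with sides of size $n$. Let $p=t/d$ and $\theta:=1-\frac1q$, and put
\[ \hat Z(G):=\frac{c_q(G)}{q^{2n}\theta^{|E(G)|}} . \]
Since $|E(G)|=(1+o(1))tn$ with high probability, the statements about $c_q$ reduce to statements about $\frac1n\log\hat Z$. For $f\in[q]^V$, define $\Delta(f)$ by declaring that a fraction $\theta+\Delta(f)$ of the edges of $Q_d$ are bichromatic. Then
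\begin{equation}\label{eq:Delta}
\Delta(f)=\frac1n\sum_{v\in\cO}\Big(\frac1q-\pi_v(f(v))\Big),\qquad|\Delta(f)|\le\sqrt{2\imb(f)} .
\end{equation}

\subsection{Kempe chains and planting}

We recall a standard correlation identity~\cite{FS,CL}. Consider a uniform coloring of a fixed subgraph $G$, and let $u\in\cE$ and $v\in\cO$. Let $\tau_{uv}(G)\le1/q$ be the probability that $f(u)=1$ and that a path in $G$ with colors $1,2$ joins $u$ to $v$. Such a path forces $f(v)=2$. If there is no such path, we may exchange the colors $1,2$ on the two-colored component of $v$. Hence
\[ \Pr(f(u)=1,f(v)=2)-\Pr(f(u)=f(v)=1)=\tau_{uv} . \]
By symmetry of the colors, $\Pr(f(u)\ne f(v))=\theta(1+q\tau_{uv})$. Therefore
\begin{equation}\label{eq:kempe}
\frac{\hat Z(G+e)}{\hat Z(G-e)}=1+q\tau_e(G-e)\in[1,2],\qquad\E\Delta(f)=\frac{q-1}{dn}\sum_{e\in E(Q_d)}\E\tau_e(G) .
\end{equation}
In particular $\hat Z\ge1$, an inequality of Csikv\'ari and Lin~\cite{CL}.

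We compare with a planted model, in the manner of~\cite{AC}. Under the measure $\Q$, let $f$ be uniform in $[q]^V$, and keep each bichromatic edge independently with probability $p':=\frac{p/\theta}{1-p+p/\theta}$. For a fixed $f$ and an event $\mathcal A$ concerning $G$,
\[ \E\big[\theta^{-|E(G)|}\1\{f\text{ is proper}\}\1_{\mathcal A}\big]=(1-p)^{(1-\theta-\Delta)dn}\big(1-p+\tfrac p\theta\big)^{(\theta+\Delta)dn}\,\Q(\mathcal A\mid f) . \]
The prefactor is at most $e^{tn\Delta/\theta}$. Thus, for the pair $(G,f)$ of Theorem~\ref{thm:threshold} and any event $\mathcal A$ concerning it,
\begin{equation}\label{eq:transfer}
\Pr(\mathcal A)\le\E\big[\hat Z\,\1_{\mathcal A}\big]\le\E_\Q\big[e^{tn\Delta/\theta}\1_{\mathcal A}\big] .
\end{equation}

\subsection{Below the threshold}

\begin{lemma}\label{lem:meanfield}
We have $\E_\Q e^{n\imb}\le e^{o(n)}$ and $\E_\Q e^{qn\Delta}\le e^{o(n)}$.
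\end{lemma}

\begin{proof}
Let $\KL(\pi)$ denote relative entropy with respect to the uniform law on $[q]$, and let $\Psi$ be a function with $\Psi\le\KL$. Each even color affects $d$ of the distributions $\pi_v$. So Finner's generalized H\"older inequality~\cite{Fi} gives
\[ \E_\Q\prod_{v\in\cO}e^{\Psi(\pi_v)}\le\prod_{v\in\cO}\big(\E_\Q e^{d\Psi(\pi_v)}\big)^{1/d}\le(d+1)^{qn/d} . \]
The last step holds because $\pi_v$ has at most $(d+1)^q$ values, and takes the value $\pi$ with probability at most $e^{-d\KL(\pi)}$.

By Pinsker's inequality we may take $\Psi(\pi)=\frac12\sum_a(\pi(a)-\frac1q)^2$. The colors on the two sides are independent, so this proves the first bound.

For the second, average over the odd colors in~\eqref{eq:Delta}. This leads to
\[ \Psi(\pi)=\log\Big(\frac1q\sum_ae^{1-q\pi(a)}\Big)=\max_{\pi'}\Big(1-q\sum_a\pi(a)\pi'(a)-\KL(\pi')\Big) . \]
Let $h(x):=x\log x-x+1$. The inequality $\Psi\le\KL$ follows by averaging
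\[ (x-1)(1-y)\le h(x)+h(y)\qquad(x,y\ge0) \]
over the points $(x,y)=(q\pi(a),q\pi'(a))$. To prove this last inequality, we may assume by symmetry that $x>1>y$. With $s:=1-y\in(0,1]$,
\[ (x-1)s-h(x)\le e^s-1-s=\sum_{j\ge2}\frac{s^j}{j!}\le\sum_{j\ge2}\frac{s^j}{j(j-1)}=h(y) . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(1)]
Let $s:=t/(q-1)<1$, so that $t/\theta=sq$. By~\eqref{eq:transfer}, H\"older's inequality and Lemma~\ref{lem:meanfield},
\[ \Pr(\mathcal A)\le\E\big[\hat Z\,\1_{\mathcal A}\big]\le e^{o(n)}\,\Q(\mathcal A)^{1-s} . \]
In particular $\E\hat Z\le e^{o(n)}$. As $\hat Z\ge1$, we get $\log\hat Z=o(n)$ in probability. Taking $\mathcal A=\{\imb\ge b\}$ for a constant $b>0$, which has $\Q(\mathcal A)\le e^{-bn+o(n)}$, shows that $\imb\to0$.
\end{proof}

\subsection{Above the threshold}

Let $\Gamma$ be the subgraph of $Q_d$ induced by the even vertices of color $1$ and the odd vertices of color $2$.

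\begin{lemma}\label{lem:percolation}
If $t>q-1$, then there is $a>0$ such that, with $\Q$-probability $1-e^{-\Omega(n)}$, at least $adn$ edges of $\Gamma$ have their endpoints in the same component of $G\cap\Gamma$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,\frac14)$ with $(1-\delta)^3t>q-1$. We later choose a large constant $K$, and then a small constant $b$. By Lemma~\ref{lem:meanfield}, we may condition on a configuration $f$ with $\imb(f)\le b$.

Call $x$ \emph{poor} if $\pi_x(i)<(1-\delta)/q$ for some color $i$. There are $O(bn)$ poor vertices, and hence $|E(\Gamma)|\ge dn/(3q^2)$. We use the sprinkling method of~\cite{AKS}: the graph $G\cap\Gamma$ dominates the union of independent percolations on $\Gamma$ with parameters $(1-\delta)p'$ and $\delta p'$. Let $L$ be the union of the components of size at least $K$ in the first percolation.

Explore the component of a vertex $x$ until it reaches size $K$ or meets a poor vertex. Until then, the exploration dominates a branching process with offspring law
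\[ \operatorname{Bin}\big(\lfloor(1-\delta)d/q\rfloor-K,\ (1-\delta)p'\big) . \]
For large $d$ its mean is at least $(1-\delta)^3t/(q-1)>1$. Therefore $\Q(x\in L\mid f)\ge a_0-\rho_x$, where $a_0>0$ does not depend on $K$, and $\rho_x$ is the probability of an open path of length at most $K$ from $x$ to a poor vertex. Counting such paths from their poor end gives $\sum_x\rho_x=O_K(bn)$.

By Harris's inequality, once $b$ is small in terms of $K$, the expected number of edges of $\Gamma[L]$ is at least $4adn$, where $a:=a_0^2/(24q^2)$. Changing one edge in the first percolation changes this number by at most $2Kd$. There are at most $dn$ edges, each open with probability $O(1/d)$. So the edge-exposure martingale has total conditional variance $O(K^2d^2n)$. By Freedman's inequality~\cite{Fr}, $\Gamma[L]$ has at least $2adn$ edges with probability $1-e^{-\Omega(n)}$.

Suppose that at least $adn$ of these edges join different components after sprinkling. Some bipartition of those components separates at least half of these edges. This yields a bipartition of the at most $2n/K$ original components in $L$, which is crossed by at least $adn/2$ edges of $\Gamma$ and by no sprinkled edge. The probability of this is at most $2^{2n/K}\exp(-\delta p'adn/2)$, which is $e^{-\Omega(n)}$ for large $K$.
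\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(2)]
We first show that $\liminf_d\E\Delta(f)>0$ for every $t>q-1$. By~\eqref{eq:kempe}, $\E\Delta\ge0$. Suppose that $\E\Delta\to0$ along a subsequence.

By~\eqref{eq:transfer}, $\Pr(\Delta\le-b)\to0$ for every $b>0$. Since $\Delta$ is bounded, it follows that $\Delta\to0$ in probability. Applying~\eqref{eq:transfer} again, every event of $\Q$-probability $e^{-\Omega(n)}$ has $\Pr$-probability $o(1)$. In particular, the conclusion of Lemma~\ref{lem:percolation} holds with high probability under $\Pr$. Then $\sum_e\E\tau_e\ge(a-o(1))dn$, which contradicts~\eqref{eq:kempe}.

Let $\Phi_d(t):=\frac1n\E\log\hat Z$. By~\eqref{eq:kempe}, $\Phi_d$ is non-negative and non-decreasing, and
\[ \Phi_d'(t)=\frac1{dn}\sum_e\E\log\big(1+q\tau_e(G-e)\big)\ge\tfrac12\E\Delta-qp . \]
Fatou's lemma now gives $\liminf_d\Phi_d(t)>0$ for every $t>q-1$. By~\eqref{eq:kempe} and the Efron--Stein inequality, $\Var\log\hat Z=O(n)$. Hence there is $a'>0$ such that $\hat Z\ge e^{a'n}$ with high probability.

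Finally, \eqref{eq:Delta} and~\eqref{eq:transfer} give
\[ \Pr\big(\imb\le b,\ \hat Z\ge e^{a'n}\big)\le\exp\big(-a'n+tn\sqrt{2b}/\theta\big), \]
which tends to zero for a small constant $b$.
\end{proof}

\section{Discussion and open questions}\label{sec:open}

There is a gap between our two regimes. Theorem~\ref{thm:threshold} shows that neighborhoods in $Q_d$ have preferred colors as soon as $pd$ exceeds $q-1$. It does not show that these preferences agree across the whole hypercube, which we prove only for $pd\ge C_0\log d$. We expect agreement for every constant $pd>q-1$. The obstacle in Section~\ref{sec:weights} is that the loss $e^{C\eps n}$ must be smaller than the cost of an interface, and this cost can be as low as $e^{O(n/d)}$ when $pd$ is constant.

We have not determined the exponential growth rate of $c_q(Q_{d,t/d})$ for $t>q-1$. A natural guess is that it equals the rate for a random bipartite graph of average degree $t$.

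The approximation in Theorem~\ref{thm:fluct} holds for all $p\ge C_0\log d/d$, but the normal limit is proved under a further assumption. When $r$ is small and $p>\frac12$, the variance $\sigma^2$ can be dominated by degrees which typically do not occur in $Q_{d,p}$. We expect the fluctuations there to be governed by the vertices of nearly minimum degree, and to be non-Gaussian.

\end{document}
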